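\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,times}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}\def\G{{\mathbb G}}\def\bA{{\mathbb A}}
\def\cD{{\mathscr D}}\def\cK{{\mathscr K}}
\def\CH{\mathrm{CH}}\def\End{\operatorname{End}}\def\reg{\mathrm{reg}}
\def\ad{\mathrm{ad}^0}\def\ot{\otimes}\def\lra{\longrightarrow}
\def\ol#1{\overline{#1}}\def\one{\mathbf 1}

\begin{document}
\title{Higher Chow cycles on the squares of hypergeometric schemes and the Hodge-$\cD$-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth compactification of $(1-x_0^N)\cdots(1-x_d^N)=t$. For each hypergeometric motive $V$ in $X$ we construct $d+1$ elements of $K_1(X\times X)$. Their real regulators are the logarithmic derivatives of the Hodge norms with respect to the parameters of ${}_{d+1}F_d$. If the parameters are distinct and $t$ is general, they span the Deligne cohomology of $\End(V)(1)$. As a consequence, Beilinson's Hodge-$\cD$-conjecture for $K_1$ holds for the square of a general mirror quintic, and the regulator on $K_1$ is surjective for the square of every mirror quintic over $\Q$. We also obtain infinite families of motives of ranks $2$ to $5$ whose adjoint motives carry as many everywhere unramified classes as the Beilinson conjecture predicts.
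\end{abstract}

\section{Introduction}
In \cite{As}, M. Asakura studied the {\it hypergeometric schemes}
\[
U_t:\ (1-x_0^N)\cdots(1-x_d^N)=t .
\]
Let $\chi$ be a character of $\mu_N^{d+1}$ which is non-trivial on each factor. The eigenspace $V=H^d(U_t,\C)(\chi)$ has Hodge numbers $(1,\ldots,1)$, and its periods satisfy the differential equation of
\[
{}_{d+1}F_d\left({a_0,\ldots,a_d\atop 1,\ldots,1};t\right),
\]
where $a_k\in\Q\cap(0,1)$ are determined by $\chi$. Extending a construction of Ross for Fermat curves, Asakura defined symbols in $K_{d+1}(U_t)$, computed their regulators and used them to test the Beilinson conjecture. The symbols give one class for each $\chi$, whereas the $\chi$-part of the Deligne cohomology has dimension $d+1$. This is the usual difficulty. The conjecture asks for enough motivic classes to fill the Deligne cohomology, and in high dimension very few are known.

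In this paper we show that there are enough classes on the {\it square} of a hypergeometric scheme, in every dimension. For a smooth projective complex variety $Y$, let
\begin{equation}\label{reg}
\reg_\R:\CH^{p+1}(Y,1)\ot\R\lra H^{2p+1}_\cD(Y,\R(p+1))\cong H^{p,p}(Y,\R)
\end{equation}
be the real regulator. The {\it Hodge-$\cD$-conjecture} for $K_1$ \cite{Be} asserts its surjectivity. Chen and Lewis proved it for general K3 and abelian surfaces \cite{CL1}. It fails for very general surfaces of degree $\geq5$ in $\P^3$ \cite{MS}, and is still expected for varieties over $\ol\Q$.

We construct a smooth compactification $X_t\supset U_t$ and classes
\[
\Xi_0,\ldots,\Xi_d\in\CH^{d+1}(X_t\times X_t,1)\ot\C,
\]
which we call the {\it adjoint cycles} (\S\ref{cycle-sect}). Their regulators lie in the $(d+1)$-dimensional space $\End(V)^{0,0}$ of endomorphisms preserving the Hodge decomposition. Let $d\mu$ be $|y|^{-2}$ times the Lebesgue measure on $\C^\times$. For {\it real} parameters $a=(a_0,\ldots,a_d)\in(0,1)^{d+1}$ put
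\begin{equation}\label{h-def}
h_a(t):=\int_{y_0\cdots y_d=t}\ \prod_{k=0}^d|1-y_k|^{-2a_k}\,d\mu(y_1)\cdots d\mu(y_d).
\end{equation}
For distinct $a_k$ this is an explicit Hermitian form in ${}_{d+1}F_d$'s (Proposition \ref{conn}). With $D=t\,\partial/\partial t$, put
\[
\tau_0:=1,\qquad \tau_m:=\det\bigl(D^i\ol D^jh_a\bigr)_{0\leq i,j<m}.
\]
Our main theorem is as follows.

\begin{thm}[Theorems \ref{formula} and \ref{basis}]\label{intro1}
For every $t\in\C\setminus\{0,1\}$, the endomorphism $\reg_\R(\Xi_k)$ acts on $V^{d-j,j}$ as the scalar
\[
-\frac12\,\frac{\partial}{\partial a_k}\log\left|\frac{\tau_{j+1}}{\tau_j}\right|.
\]
If $a_0,\ldots,a_d$ are distinct, then $\reg_\R(\Xi_0),\ldots,\reg_\R(\Xi_d)$ form a basis of $\End(V)^{0,0}$ for general $t$.
\end{thm}
Here and below {\it general} means outside a bounded, nowhere dense real analytic subset of $\C\setminus\{0,1\}$. In particular every $t$ with $|t|$ large is general.

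The theorem applies to the mirror of the Dwork family,
\begin{equation}\label{dwork}
Y_t:\ Z_1+\cdots+Z_{d+2}=d+2,\qquad Z_1\cdots Z_{d+2}=t.
\end{equation}
For a smooth projective compactification $W_t\supset Y_t$, let $M\subset H^d(W_t,\Q)$ be the image of $H^d_c(Y_t,\Q)$. It has rank $d+1$. If $d=3$, one can choose $W_t$ over $\Q(t)$ with $h^{1,0}=h^{2,0}=0$ and $H^3=M$ \cite{Ba}. We call such a $W_t$ a {\it mirror quintic}.

\begin{thm}[Theorem \ref{dwork-thm}]\label{intro2}
{\rm(1)} For every $d$ and general $t$, the image of \eqref{reg} for $W_t\times W_t$ contains all real $(d,d)$-classes of $M\ot M$.

{\rm(2)} The Hodge-$\cD$-conjecture for $K_1$ holds for the square of a general mirror quintic.

{\rm(3)} For every $t\in\Q\setminus\{0,1\}$ and every $p$, the regulator
\[
\CH^{p+1}(W_t\times W_t,1)\ot\R\lra H^{2p+1}_\cD((W_t\times W_t)_{/\R},\R(p+1))
\]
for the mirror quintic $W_t$ over $\Q$ is surjective.
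\end{thm}
In (1) the Hodge structure $M\ot M$ has level $2d$, and for $d\geq3$ the family is not of Shimura type. We know of no earlier case of the Hodge-$\cD$-conjecture for the square of a general member of such a family.

Over number fields the conjecture concerns integral classes. Those of adjoint motives are of special interest, as they are expected to act on the cohomology of arithmetic groups \cite{PV}.

\begin{thm}[Theorem \ref{int-thm}]\label{intro3}
Let $F=\Q(\mu_N)$ and suppose that $a_0,\ldots,a_d$ are distinct. For infinitely many $t\in O_F$, the $d$ classes $\Xi_k-\Xi_0$ are unramified at every finite place, and their real regulators form a basis of $\End(V)^{0,0}$ modulo scalars. If $F$ is imaginary quadratic, then $d$ is the rank predicted by the Beilinson conjecture.
\end{thm}
With $N=6$ this covers motives of each rank $2,3,4,5$ over $\Q(\sqrt{-3})$. There is a similar statement for infinitely many mirror quintics over $\Q$.

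We should say what is not proved. We do not compare the regulators with $L$-values, and we give no upper bound for the ranks. ``Unramified'' refers to the $\ell$-adic regulators (\S\ref{ell-sect}). It is expected to be equivalent to integrality in the sense of \cite{Sch}, which we do not verify. Over fields with several complex places our classes are fewer than the conjecture predicts.

\medskip

The idea of placing a unit on the diagonal goes back to Beilinson's work on products of modular curves \cite{Be}. For related cycles built from curves see Collino \cite{Co}, Sarkar \cite{Sar} and Nemoto--Sato \cite{NS}. The closest work is by A'Campo, Bekki and Horawa \cite{ABH}, who obtain two independent integral classes on $C\times C$ for $41$ curves of genus two. Chen and Lewis \cite{CL2} constructed an indecomposable class on the square of a K3 surface, and Golyshev and Kerr \cite{GK} study classes on hypergeometric Calabi--Yau motives themselves. The new point here is that the coordinates $x_k$ have no boundary on the $\chi$-part, in any dimension, and that the resulting classes are the first order deformations of the motive in its parameters. There are $d+1$ parameters and $d+1$ Hodge components.

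\medskip

In \S\ref{scheme-sect} we recall the cohomology of $U_t$ and construct an equivariant compactification. The adjoint cycles are defined in \S\ref{cycle-sect}, and Theorem \ref{intro1} is proved in \S\ref{reg-sect}. We treat the Dwork family in \S\ref{dwork-sect} and the Beilinson conjecture in \S\ref{app-sect}.

\section{Hypergeometric Schemes}\label{scheme-sect}
\subsection{Notation and cohomology}
Fix $d\geq1$ and $N\geq2$. Let $S$ be the $t$-line with $0$ and $1$ removed, over $\Z[1/N,\mu_N]$ or over a field of characteristic $0$ containing $\mu_N$. Put
\[
y_k:=1-x_k^N,\qquad u_k:=x_k^N=1-y_k,\qquad f:=y_0\cdots y_d.
\]
Let $U\to S$ be defined by $f=t$, and let $U^\circ\subset U$ be the open set $x_0\cdots x_d\ne0$. The group $G=\mu_N^{d+1}$ acts by scaling the coordinates. We call a character $\chi(\nu_0,\ldots,\nu_d)=\prod\nu_k^{i_k}$ {\it primitive} if $0<i_k<N$ for all $k$. For such $\chi$ put
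\[
a_k:=1-\frac{i_k}N,\qquad
\omega=\omega_\chi:=x_0^{i_0-N}\cdots x_d^{i_d-N}\,\frac{dy_1\cdots dy_d}{y_1\cdots y_d}.
\]
Every rational point of $(0,1)^{d+1}$ arises in this way for some $N$. Let
\[
P_a:=D^{d+1}-t(D+a_0)\cdots(D+a_d),
\]
where $D$ acts on cohomology by the Gauss--Manin connection.

\begin{thm}[{\cite[Lemma 2.3 and \S3.2]{As}}]\label{As-thm}
Let $t\in\C\setminus\{0,1\}$, let $\chi$ be primitive, and put $V=V_\chi:=H^d(U_t,\C)(\chi)$.
\begin{enumerate}
\item[\rm(1)] $H^j(U_t,\C)(\chi)=0$ for $j\neq d$. The sum of all $V_\chi$ is $W_dH^d(U_t,\C)$.
\item[\rm(2)] $\dim V=d+1$. The form $\omega$ is holomorphic on a smooth compactification of $U_t$, and $\omega,D\omega,\ldots,D^j\omega$ is a basis of $F^{d-j}V$ for $0\leq j\leq d$.
\item[\rm(3)] $P_a\omega=0$, and the monodromy of $V$ is dual to that of $P_a$.
\end{enumerate}
\end{thm}

\subsection{Equivariant compactification}
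\begin{prop}\label{cpt}
There is a smooth projective $X\to S$ with an action of $G$, containing $U$ as a fiberwise dense $G$-stable open set, with the following properties. The complement $\partial X:=X\setminus U^\circ$ is a relative normal crossing divisor. It has a stratification by $G$-stable smooth $S$-schemes such that, on each stratum, the action of one of the factors $\mu_N\subset G$ extends to an action of $\G_m$ over $S$.
\end{prop}
\begin{proof}
Let $Q=(\P^1)^{d+1}$ and let $B\subset Q$ be the support of the divisor of $f$. The strata of $B$ are
\[
Z_{I,J}=\{y_i=0\ (i\in I),\quad x_j=\infty\ (j\in J),\quad y_l\in\G_m\ (l\notin I\cup J)\}
\]
for disjoint sets $I,J$, not both empty. The functions $y_i$ $(i\in I)$ and $w_j=1/x_j$ $(j\in J)$ are normal coordinates along $Z_{I,J}$, and there
\[
f=(\text{unit})\cdot m,\qquad m:=\prod_{i\in I}y_i\prod_{j\in J}w_j^{-N}.
\]
Identify the cone of $Z_{I,J}$ with the orthant of $\R^{d+1}$ spanned by $e_i$ $(i\in I)$ and $-e_j$ $(j\in J)$. The order of $f$ is a function on $\R^{d+1}$ which is linear on each orthant. Choose a smooth projective refinement of the fan of orthants such that this function does not change sign on any cone. It defines a $G$-equivariant toroidal modification $\pi:\widetilde Q\to Q$ with $\widetilde Q$ smooth and projective \cite{KKMS}, and $f$ becomes a morphism $\widetilde Q\to\P^1$. Put $X:=f^{-1}(S)$.

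The set $\pi^{-1}(Z_{I,J})$ is a disjoint union of products $Z_{I,J}\times O$, where $O$ is an orbit of the torus $\G_m^{I\cup J}$ scaling the normal coordinates. Suppose that $Z_{I,J}\times O$ meets $X$. Then $I$ and $J$ are both non-empty, and $f$ restricts to the product of a unit on $Z_{I,J}$ and the primitive character $m$ of $O$. Hence $f$ is smooth there, also after setting some of the $x_l$ $(l\notin I\cup J)$ equal to $0$. Fix $i\in I$ and $j\in J$. The action
\[
(y_i,w_j)\longmapsto(\lambda^{-N}y_i,\lambda^{-1}w_j),\qquad\lambda\in\G_m,
\]
on $O$ preserves $f$ and extends the action of the $j$-th factor of $G$.

Outside $B$, consider the locus where $x_l\ne0$ exactly for $l\in L$. There $f=\prod_{l\in L}y_l$, which is smooth if $L\neq\emptyset$ and equals $1$ if $L=\emptyset$. For $k\notin L$ the $k$-th factor of $G$ acts trivially on this locus. Thus $f$ is smooth over $S$ on every stratum of the normal crossing divisor $\pi^{-1}(B)\cup\{x_0\cdots x_d=0\}$ and on its complement. All the assertions follow.
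\end{proof}

\begin{cor}\label{clean}
Let $\chi$ be primitive, and work over a field of characteristic $0$. The restriction
\[
\CH^p(X\times_SX,n)\ot\C\lra\CH^p(U^\circ\times_SU^\circ,n)\ot\C
\]
is bijective on the $(\chi,\chi^{-1})$-eigenspaces of $G\times G$. The same holds on each fiber. Moreover the maps
\[
H^\bullet_c(U_t^\circ)\to H^\bullet_c(U_t)\to H^\bullet(X_t)\to H^\bullet(U_t)\to H^\bullet(U_t^\circ)
\]
are bijective on the $\chi$-eigenspaces.
\end{cor}
\begin{proof}
Suppose that $\G_m$ acts on a smooth variety $Y$, and let $\alpha\in\CH^p(Y,n)$. The pull-back of $\alpha$ to $\G_m\times Y$ by the action has the form $\alpha+\{\lambda\}\cdot\beta$ with $\beta\in\CH^{p-1}(Y,n-1)$. So a root of unity acts trivially on $\CH^p(Y,n)\ot\Q$. It also acts trivially on $H^\bullet_c(Y)$.

Apply this to $Z\times_SX$ and $U^\circ\times_SZ$, where $Z$ is a stratum of $\partial X$. Since $\chi$ is primitive, their $(\chi,\chi^{-1})$-eigenspaces vanish. The localization sequence \cite{Bl} gives the first assertion, and the same argument works on fibers. Likewise $H^\bullet_c(Z_t)(\chi)=0$, which treats the first two maps on cohomology. The other two follow by duality.
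\end{proof}

From now on we regard $V$ as $H^d(X_t,\C)(\chi)$. It consists of primitive classes for a $G$-invariant polarization, because $H^{d+2}(X_t)(\chi)=0$. Hence the Hodge decomposition is orthogonal for the flat Hermitian form
\[
\langle\varphi,\psi\rangle:=(\sqrt{-1})^{d^2}\int_{X_t}\varphi\wedge\ol\psi,
\]
and the form has sign $(-1)^j$ on the line $V^{d-j,j}$.

\section{Adjoint Cycles}\label{cycle-sect}
The function $u_k$ is a unit on $U^\circ$. Pushing it forward by the diagonal, we get
\[
\Delta_*(u_k)\in\CH^{d+1}(U^\circ\times_SU^\circ,1).
\]
By Corollary \ref{clean} its $(\chi,\chi^{-1})$-component extends uniquely to an element
\[
\Xi_k=\Xi_k(\chi)\in\CH^{d+1}(X\times_SX,1)\ot\C
\]
of the same eigenspace. This is the $k$-th {\it adjoint cycle}. We use the same notation for its restriction to a fiber. The transpose of $\Xi_k(\chi)$ is $\Xi_k(\chi^{-1})$. The sum $\xi_k:=\sum_\chi\Xi_k(\chi)$ over all primitive $\chi$ is symmetric and has rational coefficients.

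An element of $\CH^{d+1}(X_t\times X_t,1)$ is represented by a sum $\xi=\sum(Z_\alpha,g_\alpha)$ of $d$-dimensional subvarieties with rational functions such that $\sum\operatorname{div}g_\alpha=0$. We normalize the real regulator by
\begin{equation}\label{reg-def}
\int\reg_\R(\xi)\wedge\Omega=\sum_\alpha\int_{Z_\alpha}\log|g_\alpha|\,\Omega
\end{equation}
for closed $(d,d)$-forms $\Omega$ (cf. \cite{KLM}), and extend it $\C$-linearly. Cohomology classes on $X_t\times X_t$ act as correspondences. This identifies the $(\chi,\chi^{-1})$-part of $H^{d,d}$ with $\End(V)^{0,0}$, and the component of the diagonal with the identity. We write
\[
r_{jk}=r_{jk}(\chi):=\text{the eigenvalue of $\reg_\R(\Xi_k(\chi))$ on }V^{d-j,j}.
\]
The cup product pairs $V_\chi^{d-j,j}$ with $V_{\chi^{-1}}^{j,d-j}$, so transposition gives
\begin{equation}\label{dual}
r_{jk}(\chi^{-1})=r_{d-j,k}(\chi).
\end{equation}

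\begin{lem}\label{top}
$\displaystyle r_{0k}\int_{X_t}\omega\wedge\ol\omega=\int_{X_t}\log|u_k|\,\omega\wedge\ol\omega$.
\end{lem}
\begin{proof}
Consider the $(\chi,\chi^{-1})$-component of the pair $(\Delta,u_k)$ on $X_t\times X_t$. Its divisor is supported on $\partial X_t\times X_t$, where it is rationally trivial by the proof of Corollary \ref{clean}. So $\Xi_k$ is represented by this component plus pairs $(Z_\alpha,g_\alpha)$ with $Z_\alpha\subset\partial X_t\times X_t$. Apply \eqref{reg-def} to $\Omega=\mathrm{pr}_2^*\omega\wedge\mathrm{pr}_1^*\ol\omega$. This form vanishes on each $Z_\alpha$ because $\dim\partial X_t<d$. It lies in the $(\chi^{-1},\chi)$-eigenspace, so the remaining term is the integral over $\Delta$.
\end{proof}

\section{Real Regulators of Adjoint Cycles}\label{reg-sect}
In this section the base field is $\C$.
\subsection{The real analytic function $h_a(t)$}
The function \eqref{h-def} is the convolution on $\C^\times$ of the functions $|1-y|^{-2a_k}$. In particular it is symmetric in $a_0,\ldots,a_d$. For rational $a$ we have
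\begin{equation}\label{norm}
\langle\omega,\omega\rangle=\kappa\,h_a(t)
\end{equation}
with a constant $\kappa>0$, so $h_a(t)$ is finite for $t\in S$. By H\"older's inequality $\log h_a(t)$ is convex in $a$. Hence the integral converges for all $a\in(0,1)^{d+1}$ and is holomorphic in $a$ on the tube $0<\operatorname{Re}a_k<1$. Differentiating under the integral sign, we can restate Lemma \ref{top} as
\begin{equation}\label{top2}
r_{0k}=-\frac12\,\partial_k\log h_a,\qquad\partial_k:=\frac{\partial}{\partial a_k}.
\end{equation}

\begin{lem}\label{analytic}
The function $h_a(t)$ is real analytic on $(0,1)^{d+1}\times S$. The function $\tau_{d+1}\cdot|1-t|^{2(a_0+\cdots+a_d)}$ does not depend on $t$. For rational $a$, the functions $\tau_1,\ldots,\tau_{d+1}$ have no zeros, and $\tau_2<0$.
\end{lem}
\begin{proof}
Near a given point choose a basis $g_0,\ldots,g_d$ of solutions of $P_a$ which is holomorphic in $(a,t)$. For rational $a$ we have $\omega=\sum g_ie_i$ with flat sections $e_i$, so that
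\begin{equation}\label{local}
h_a=\sum_{i,j}c_{ij}(a)\,g_i\ol{g_j}.
\end{equation}
The functions $g_i\ol{g_j}$ of $t$ are linearly independent. Evaluating at $(d+1)^2$ suitable points, we can solve for the $c_{ij}(a)$, which therefore extend to real analytic functions of $a$. By continuity \eqref{local} holds for all nearby real $a$. This proves the first assertion.

By \eqref{local}, $\tau_{d+1}=\det(c_{ij})\,|\det(D^ig_j)|^2$. The Wronskian $\det(D^ig_j)$ is a constant multiple of $(1-t)^{-a_0-\cdots-a_d}$, whence the second assertion. For rational $a$, the number $\kappa^m\tau_m$ is the Gram determinant of the basis $\omega,\ldots,D^{m-1}\omega$ of $F^{d+1-m}V$. The last assertion follows.
\end{proof}

Next we describe $h_a$ at $t=\infty$. Formulas of this kind are familiar in conformal field theory (cf. \cite{DF}). Put $\gamma(x):=\Gamma(x)/\Gamma(1-x)$.

\begin{prop}\label{conn}
Suppose that $a_0,\ldots,a_d\in(0,1)$ are distinct. Put
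\[
f_j(t):=t^{-a_j}\,{}_{d+1}F_d\left({a_j,\ldots,a_j\atop(1+a_j-a_i)_{i\ne j}};\frac1t\right),\qquad
c_j:=\pi^d\prod_{i\ne j}\frac{\gamma(a_j)\gamma(a_i-a_j)}{\gamma(a_i)}.
\]
Then $h_a(t)=\sum_{j=0}^dc_j|f_j(t)|^2$ for $|t|>1$.
\end{prop}
\begin{proof}
The $f_j$ form a basis of solutions of $P_a$. They are eigenvectors of the monodromy at $\infty$, with distinct eigenvalues of absolute value $1$. Since $h_a$ is single-valued, \eqref{local} takes the form $h_a=\sum c'_j(a)|f_j|^2$ in this basis. For fixed $t$, the function $|f_j(t)|^2$ of $a$ extends meromorphically to the tube. Evaluating at $d+1$ suitable points, we see that $c'_j$ is the restriction of one meromorphic function on the tube. So it is enough to prove $c'_j=c_j$ when $a_j$ is the smallest parameter.

For $0<s<a_j$ the complex beta integral gives
\[
\int_{\C^\times}h_a(t)|t|^{2s}d\mu(t)=\prod_{i=0}^d\int_{\C^\times}\frac{|y|^{2s}}{|1-y|^{2a_i}}\,d\mu(y)
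=\prod_{i=0}^d\frac{\pi\gamma(s)\gamma(a_i-s)}{\gamma(a_i)}.
\]
As $s$ increases to $a_j$, the left side is asymptotic to $\pi c'_j/(a_j-s)$ and the right side to $\pi c_j/(a_j-s)$.
\end{proof}

\subsection{The regulator formula}
\begin{thm}\label{formula}
For every primitive $\chi$, every $t\in S$ and $0\leq j,k\leq d$,
\[
r_{jk}=-\frac12\,\partial_k\log\left|\frac{\tau_{j+1}}{\tau_j}\right|.
\]
\end{thm}
\begin{proof}
We deduce this from the case $j=0$ by Griffiths transversality. The class $\xi_k$ is defined on the total space $X\times_SX$, so its Abel--Jacobi image is a normal function (cf. \cite{KLM}, \cite{CDKL}). After division by $(2\pi\sqrt{-1})^d$, this means the following. Locally on $S$ there is a holomorphic section $\tilde\nu$ of the bundle $H^{2d}(X_t\times X_t,\C)$ such that $D\tilde\nu\in F^d$, and $\reg_\R(\xi_k)$ is the $(d,d)$-component of $\operatorname{Re}\tilde\nu$.

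As $\xi_k$ is symmetric, we may take $\tilde\nu$ symmetric. Let $\nu$ be its component in $\End(V)$. The component of the complex conjugate of $\tilde\nu$ in $\End(V)$ is then the adjoint of $\nu$ for $\langle\,,\rangle$. Therefore
\begin{itemize}
\item[(a)] $D\nu$ preserves the Hodge filtration of $V$,
\item[(b)] $r_{jk}$ is the real part of the $j$-th diagonal entry of $\nu$ in the Hodge decomposition.
\end{itemize}
By (a) and induction on $j$,
\[
D^j(\nu\omega)\equiv\nu D^j\omega\quad\text{modulo the span of }\omega,\ldots,D^{j-1}\omega .
\]
Put $\omega_s:=(1+s\nu)\omega$ for real $s$. It follows that
\[
\bigwedge_{j<m}D^j\omega_s=\bigwedge_{j<m}(1+s\nu)D^j\omega+O(s^2).
\]
Take the Hermitian norms of both sides. Since $\omega_s$ is holomorphic and the form is flat, $\langle D^i\omega_s,D^j\omega_s\rangle=D^i\ol D^j\langle\omega_s,\omega_s\rangle$. Using (b) and the orthogonality of the Hodge decomposition, we get
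\begin{equation}\label{gram}
\frac{d}{ds}\Big|_{s=0}\log\left|\det\bigl(D^i\ol D^j\langle\omega_s,\omega_s\rangle\bigr)_{0\le i,j<m}\right|=2\sum_{j<m}r_{jk}.
\end{equation}
The case $m=1$, together with \eqref{norm} and \eqref{top2}, shows that
\[
\langle\omega_s,\omega_s\rangle=\kappa\,(h_a-s\,\partial_kh_a)+O(s^2)
\]
as functions of $t$. By Lemma \ref{analytic}, $\partial_k$ commutes with $D$ and $\ol D$. So the left side of \eqref{gram} is $-\partial_k\log|\tau_m|$, and the theorem follows.
\end{proof}

\begin{thm}\label{basis}
Suppose $a_0<a_1<\cdots<a_d$. Then
\[
r_{jk}=\delta_{jk}\log|t|+O(1)\qquad(t\to\infty).
\]
In particular, whenever the $a_k$ are distinct, $\reg_\R(\Xi_0),\ldots,\reg_\R(\Xi_d)$ is a basis of $\End(V)^{0,0}$ for general $t$.
\end{thm}
\begin{proof}
By Proposition \ref{conn} and the Cauchy--Binet formula,
\[
\tau_m=\sum_{\sharp I=m}\Bigl(\prod_{j\in I}c_j\Bigr)\bigl|\det(D^if_j)_{0\leq i<m,\,j\in I}\bigr|^2 .
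\]
The determinant for $I$ is $\pm t^{-\sum_{j\in I}a_j}$ times a power series in $1/t$. The constant term is the Vandermonde determinant of $(a_j)_{j\in I}$. No $c_j$ vanishes, so the term $I=\{0,\ldots,m-1\}$ dominates:
\[
\tau_m=C_m(a)\,|t|^{-2(a_0+\cdots+a_{m-1})}\bigl(1+O(|t|^{-\delta})\bigr),\qquad C_m(a)\ne0,\quad\delta>0 .
\]
All terms continue holomorphically to a small complex neighborhood of $a$, and the estimate is uniform there. We may therefore differentiate it in $a$. Thus $\partial_k\log|\tau_m|$ is $-2\log|t|+O(1)$ if $k<m$, and $O(1)$ otherwise. Theorem \ref{formula} gives the first assertion.

The determinant $\det(r_{jk})$ is real analytic on the connected set $S$ and non-zero for large $|t|$. Reordering the $a_k$ only permutes the columns. This proves the second assertion.
\end{proof}

\subsection{Non-vanishing for all $t$ in dimension three}
Put $\Xi:=\Xi_0+\cdots+\Xi_d$ and $r_j:=\sum_kr_{jk}$. The next proof uses the linearization of the Toda equation satisfied by the Hodge norms (cf. \cite{CV}).

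\begin{prop}\label{positive}
Let $d=3$, and suppose that $(1-a_0,\ldots,1-a_3)$ is a permutation of $a$. Then
\[
r_0=r_3>r_1=r_2\qquad\text{for every }t\in S.
\]
\end{prop}
The hypothesis holds for the parameters of all fourteen hypergeometric families of Calabi--Yau threefolds.
\begin{proof}
By Theorem \ref{formula} and the symmetry of $h_a$, the numbers $r_j$ do not change when $a$ is permuted. So \eqref{dual} gives $r_0=r_3$ and $r_1=r_2$. By Lemma \ref{analytic}, $\sum r_j=4\log|1-t|+\text{const}$. Hence
\begin{equation}\label{w}
w:=r_0-r_1=2r_0-2\log|1-t|+\text{const}.
\end{equation}
By the definition of $\tau_2$ we have $D\ol D\log h_a=\tau_2/\tau_1^2=:-q$, and $q>0$ by Lemma \ref{analytic}. Apply $-\frac12\sum_k\partial_k$ to this identity. Theorem \ref{formula} yields $D\ol Dr_0=-q(r_1-r_0)$, that is,
\begin{equation}\label{pde}
D\ol Dw=2qw .
\end{equation}

We estimate $w$ at the punctures. Let $b\in(0,1)^4$ satisfy $\sum b_k<3$, and put $\beta:=\min b_k$. We claim that for $0<\sigma<\beta$ there are constants $c,C>0$ with
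\begin{equation}\label{bounds}
c\,(1+|t|)^{-2\beta}\leq h_b(t)\leq C\,|t|^{-2\sigma}.
\end{equation}
For the lower bound we may assume $\beta=b_0$, and we restrict the integral to a fixed compact set of $(y_1,y_2,y_3)$. For the upper bound choose $p_k\geq1$ with $1/p_k>b_k$ and $\sum1/p_k=3$. Then $|y|^{2\sigma}|1-y|^{-2b_k}\in L^{p_k}(\C^\times,d\mu)$, and Young's inequality bounds the convolution $|t|^{2\sigma}h_b(t)$.

Let $\one=(1,1,1,1)$. The function $g(s):=\log h_{a+s\one}(t)$ is convex, and $g'(0)=-2r_0$. Thus $-2r_0$ lies between $(g(0)-g(-\varepsilon))/\varepsilon$ and $(g(\varepsilon)-g(0))/\varepsilon$. Since $\sum a_k=2$, we can apply \eqref{bounds} to $b=a$ and $b=a\pm\varepsilon\one$ for a small fixed $\varepsilon$. We obtain
\[
r_0=\begin{cases}O(1)&t\to1,\\ o(|\log|t||)&t\to0,\\ \log|t|+o(\log|t|)&t\to\infty.\end{cases}
\]
By \eqref{w}, $w\to+\infty$ at $t=1$, and $w=o(|\log|t||)$ at $t=0,\infty$.

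By \eqref{pde} the function $\max(-w,0)$ is subharmonic on $S$. It vanishes near $1$, and by the growth estimates it extends subharmonically across $0$ and $\infty$. It is therefore identically zero. So $w\geq0$, and the strong maximum principle for \eqref{pde} gives $w>0$.
\end{proof}

\section{The Dwork Family}\label{dwork-sect}
Let $N=d+2$ and let $\zeta$ be a primitive $N$-th root of unity. Define
\[
\phi:U_t\lra Y_t,\qquad Z_l=\prod_{k=0}^d(1-\zeta^lx_k)\quad(1\leq l\leq N),
\]
with $Y_t$ as in \eqref{dwork}. This is the substitution used in the geometric proof of the Gauss multiplication formula (Terasoma \cite{Te}, Otsubo--Yamazaki \cite{OY}). Evaluation at the $N$-th roots of unity identifies the polynomials of degree $<N$ and constant term $1$ with the hyperplane $\sum Z_l=N$. Moreover $\prod Z_l=f$. Hence $\phi$ identifies $Y_t$ with the quotient of $U_t$ by the symmetric group $\mathfrak S_{d+1}$.

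Let $\Gamma\subset X_t\times W_t$ be the closure of the graph of $\phi$. Let $\Pi$ be the set of characters whose exponents $(i_0,\ldots,i_d)$ are a permutation of $(1,\ldots,N-1)$.

\begin{lem}\label{transport}
For $\chi\in\Pi$ the map $\Gamma_*:V_\chi\to M_\C$ is bijective. The regulator of $(\Gamma\times\Gamma)_*\Xi_k(\chi)$ lies in $M_\C\ot M_\C$ and acts on $M^{d-j,j}$ as $r_{jk}(\chi)$.
\end{lem}
\begin{proof}
Since $\phi$ is finite, $\Gamma_*$ and $\Gamma^*$ are compatible with $\phi_*$ and $\phi^*$ on cohomology with compact support. By Theorem \ref{As-thm} (1) and duality,
\[
M_\C\cong\mathrm{Gr}^W_dH^d_c(Y_t,\C)\cong\Bigl(\bigoplus_{\chi\text{ primitive}}V_\chi\Bigr)^{\mathfrak S_{d+1}}.
\]
A transposition which fixes $\chi$ sends $\omega_\chi$ to $-\omega_\chi$. By Theorem \ref{As-thm} (2) it acts as $-1$ on $V_\chi$. So only the characters with distinct exponents contribute, and they form the free orbit $\Pi$. This proves the first assertion.

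Let $e_\chi$ be the projector onto $V_\chi$. The endomorphisms $\Gamma_*e_\chi\Gamma^*$ $(\chi\in\Pi)$ of $M_\C$ are all equal, because $\phi$ is $\mathfrak S_{d+1}$-invariant. Their sum is $\deg\phi=\sharp\Pi$, so each is the identity. Since the regulator commutes with correspondences, the second assertion follows.
\end{proof}

\begin{thm}\label{dwork-thm}
{\rm(1)} For every $d$ and general $t$, every real $(d,d)$-class in $M\ot M$ is in the image of $\reg_\R$ on $\CH^{d+1}(W_t\times W_t,1)\ot\R$.

{\rm(2)} If $W_t$ is a mirror quintic and $t$ is general, then \eqref{reg} is surjective for $W_t\times W_t$ and all $p$.

{\rm(3)} If $t\in\Q\setminus\{0,1\}$ and $W_t$ is a mirror quintic over $\Q$, then the classes defined over $\Q$ span $H^{2p+1}_\cD((W_t\times W_t)_{/\R},\R(p+1))$ for all $p$.
\end{thm}
\begin{proof}
(1) By Theorem \ref{basis} and Lemma \ref{transport}, the complex span of the regulators contains $(M_\C\ot M_\C)^{d,d}$. Take real parts.

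(2) The even cohomology of $W_t\times W_t$ is the sum of $M\ot M$ and $H^{\rm ev}(W_t)\ot H^{\rm ev}(W_t)$. The second summand is spanned by classes of algebraic cycles $Z$, by the Lefschetz theorems. These lie in the image, since $\reg_\R(Z,c)=\log|c|\cdot[Z]$ for a constant $c$.

(3) The target is the subspace of $H^{p,p}(W_t\times W_t,\R)$ on which the infinite Frobenius $F_\infty$ acts as $(-1)^p$. The cycles $Z$ above can be defined over a number field $L$. The transfer to $\Q$ of $(Z,c)$, $c\in L^\times$, has regulator $\sum_\sigma\log|\sigma c|\,[\sigma Z]$, where $\sigma$ runs over the complex embeddings of $L$. These classes span the part of the target lying in $H^{\rm ev}\ot H^{\rm ev}$.

The remaining part consists of the real endomorphisms of $M$ of type $(0,0)$ which commute with $F_\infty$. Their eigenvalues $\lambda_j$ on $M^{3-j,j}$ satisfy $\lambda_{3-j}=\ol{\lambda_j}$ and $\lambda_{3-j}=\lambda_j$. So this part has dimension $2$. The diagonal with a constant function gives the identity. Let
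\begin{equation}\label{theta}
\theta:=\mathrm{Tr}_{\Q(\mu_5)/\Q}\sum_{\chi\in\Pi}(\Gamma\times\Gamma)_*\,\Xi(\chi)\in\CH^4(W_t\times W_t,1)\ot\Q .
\end{equation}
The coefficients are rational because $\Pi$ is Galois stable. Lemma \ref{transport} holds for each choice of $\zeta$, and $r_j$ is the same for all $\chi\in\Pi$. Hence $\reg_\R(\theta)$ acts on $M^{3-j,j}$ as $4\cdot24\cdot r_j$. By Proposition \ref{positive} it is not a scalar.
\end{proof}

\section{Application to the Beilinson Conjecture}\label{app-sect}
\subsection{Ramification of adjoint cycles}\label{ell-sect}
Let $F=\Q(\mu_N)\subset\C$ and $t\in F\setminus\{0,1\}$. Throughout this section $a_0,\ldots,a_d$ are distinct. For each prime $\ell$ fix an isomorphism $\ol\Q_\ell\cong\C$. Let $V_\ell$ be the $\chi$-part of $H^d(X_{t,\ol F},\ol\Q_\ell)$, and write $\End(V_\ell)=\ol\Q_\ell\oplus\ad V_\ell$. A linear combination $\xi$ of the $\Xi_k$ has an $\ell$-adic regulator, and we denote by
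\[
\reg^0_\ell(\xi)\in H^1(F,\ad V_\ell(1))
\]
its trace-free component. Following \cite{BK}, we call $\xi$ {\it unramified} at a finite place $v$ if $\reg_\ell^0(\xi)$ vanishes on the inertia group $I_v$ for every $\ell$ prime to $v$.

\begin{prop}\label{tame}
Let $v\nmid N$. The classes $\Xi_k-\Xi_0$ are unramified at $v$ if $v(t)\geq0$. The class $\Xi=\sum\Xi_k$ is unramified at $v$ if $v(1-t)\leq0$.
\end{prop}
\begin{proof}
Let $c\in\Z^{d+1}$, $\xi=\sum c_k\Xi_k$ and $u=\prod u_k^{c_k}$. We work over $O_F[1/N\ell]$. Let
\[
0\lra\ol\Q_\ell(1)\lra\cK_u\lra\ol\Q_\ell\lra0
\]
be the Kummer extension of $u$ on $U^\circ$. Its direct images with compact support on $S$ are lisse, since $\partial X$ is a relative normal crossing divisor. Their $\chi$-parts are concentrated in degree $d$ and give an extension
\begin{equation}\label{ext}
0\lra V_\ell(1)\lra E\lra V_\ell\lra0
\end{equation}
of lisse sheaves on $S$. As a correspondence, $\Delta_*(u)$ acts by cup product with the Kummer class of $u$, which is the connecting map for $\cK_u$. By Corollary \ref{clean}, the fiber of \eqref{ext} at $t$ is therefore the $\ell$-adic regulator of $\xi$, up to sign.

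We compute the monodromy of \eqref{ext} over $\C$. On $U^\circ/G$ the functions $\prod(1-y_k)^{b_k}$ define a holomorphic family of rank one local systems $L_b$. We choose the sign of $b$ so that $L_b$ computes $V_\chi$ at $b=a$. The cohomology of $L_a$ on a fiber is concentrated in degree $d$. Hence for $b$ near $a$ the groups $H^d_c(U_t^\circ/G,L_b)$ form a vector bundle compatible with base change. This gives a holomorphic family of representations $\rho_b$ of $\pi_1(S(\C))$. Over $\C[s]/(s^2)$ we have $L_{a+sc}\cong L_a\ot\cK_u$ after rescaling $s$. So the class of \eqref{ext} is a multiple of the cocycle
\begin{equation}\label{cocycle}
g\longmapsto\frac{d}{ds}\Big|_{s=0}\rho_{a+sc}(g)\cdot\rho_a(g)^{-1}.
\end{equation}

Let $T_0,T_1,T_\infty$ be the local monodromies of $\rho_b$. For rational $b$, Theorem \ref{As-thm} (3) and \cite{BH} describe them. The matrix $T_0$ is unipotent with a single Jordan block. The matrix $T_1-1$ has rank one, and $\det T_1=\exp(\pm2\pi\sqrt{-1}\sum b_k)$. The eigenvalues of $T_\infty$ are $\exp(\mp2\pi\sqrt{-1}\,b_k)$. By the identity theorem and semicontinuity of rank, the same holds for all $b$ near $a$.

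Thus, along the line $a+sc$, the conjugacy class of $T_0$ is constant. So is that of $T_1$ if $\sum c_k=0$. If $c=(1,\ldots,1)$, the class of $T_\infty$ is constant up to scalars. In each of these cases the trace-free part of \eqref{cocycle} is a coboundary on the local monodromy group. For $\Xi_k-\Xi_0$ this happens at the punctures $0$ and $1$, and for $\Xi$ at the punctures $0$ and $\infty$.

If $t$ does not reduce to a puncture modulo $v$, then $E_t$ is unramified at $v$. Otherwise, by hypothesis, it reduces to one of the two punctures just listed. Let $z$ be the standard parameter there, and let $R$ be the completed strict henselization of $O_F$ at $v$. The action of $I_v$ factors through the fundamental group of $\operatorname{Spec}R[[z]][1/z]$. By Abhyankar's lemma this group is topologically generated by the loop around the puncture. Hence $\reg^0_\ell(\xi)$ vanishes on $I_v$.
\end{proof}

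At the places dividing $N$ we choose $t$ so that there is no room for ramification.

\begin{prop}\label{wild}
Let $v$ be a place of $F$ above a prime $p\mid N$. There is an open subset $\Omega_v$ of the maximal ideal of $O_{F_v}$, meeting $p\Z_p$ and not containing $0$, such that
\[
H^0(F_v,\ad V_\ell)=0\quad\text{and}\quad H^1(F_v,\ad V_\ell(1))=0
\]
for all $t\in\Omega_v$, all $\ell\ne p$ and all primitive $\chi$.
\end{prop}
\begin{proof}
Let $\mathsf N$ be the monodromy operator of $I_v$ on $V_\ell$, and suppose $\mathsf N^d\ne0$. Then the centralizer of $\mathsf N$ in $\ad V_\ell$ is spanned by $\mathsf N,\ldots,\mathsf N^d$, and is isomorphic to $\bigoplus_{j=1}^d\ol\Q_\ell(j)$ as a Galois module. Hence $\ad V_\ell$ and $\ad V_\ell(1)$ have no invariants. Local duality and the Euler characteristic formula give the vanishing of $H^1$. So it suffices to arrange that $\mathsf N^d\neq0$.

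This condition does not depend on $\ell$. Indeed, over a finite extension of $F_v$, the representation $V_\ell$ is a direct summand of $H^d$ of a $d$-dimensional variety with strictly semistable reduction \cite{dJ}. In the weight spectral sequence \cite{RZ}, the map $\mathsf N^d:\mathrm{Gr}_{2d}\to\mathrm{Gr}_0$ is the natural map from the top homology of the dual complex to its top cohomology. It is defined over $\Q$, and it is bijective because the standard pairing on chains is definite. So $\mathsf N^d\ne0$ on $V_\ell$ if and only if $V_\ell$ has a Frobenius eigenvalue of weight $0$. The alternating traces of Weil group elements composed with elements of $G$ are independent of $\ell$ \cite[Theorem 0.1]{Sa}. As the $\chi$-part of the cohomology is concentrated in degree $d$, our claim follows.

Now fix $\ell$. Let $\rho$ be the representation of $\pi_1(S_{F_v})$ on $V_\ell$, realized on a lattice over a finite extension of $\Q_\ell$. Let $\rho_e$ be the representation of $\mathrm{Gal}(\ol{F_v}/F_v)$ at the tangential base point at $0$ with parameter $t/p^e$. It differs from $\rho_0$ by $T_0$ raised to the Kummer cocycle of $p^e$. Its monodromy operator is therefore $\mathsf N'+e\,\mathsf N''$, where $\mathsf N'$ is that of $\rho_0$ and $\mathsf N''$ is a non-zero multiple of $\log T_0$. Since $(\log T_0)^d\ne0$, for large $e$ there is $g\in I_v$ such that $\rho_e(g)$ is unipotent with a single Jordan block.

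Let $m$ be large. For a suitable $n$, the finite cover defined by $\rho$ modulo $\ell^m$ becomes \'etale at $z=0$ after the substitution $t=p^ez^n$. By Krasner's lemma, the Galois representation at $t$ is isomorphic to $\rho_e$ modulo $\ell^m$ for all sufficiently small $z\in F_v^\times$. For such $t$ the eigenvalues of $g$ are roots of unity which are $\ell$-adically close to $1$, hence equal to $1$. Also $(g-1)^d\neq0$. Thus $\mathsf N^d\ne0$. We can choose $e$, $m$, $n$ for all the finitely many $\chi$ at once, and let $\Omega_v$ be the set of these values $p^ez^n$.
\end{proof}

\subsection{Families with the predicted rank}
For $K_1$, the Beilinson conjecture \cite{Be} says that the regulators of integral classes, together with the classes of algebraic cycles, define a $\Q$-structure on the real Deligne cohomology (see also \cite[\S2]{ABH}). Suppose that $\ad V_\ell$ has no Galois invariants, so that the only algebraic class in $\End(V)$ is the identity. If $F$ is imaginary quadratic, it has a single archimedean place. The conjecture then predicts exactly $\dim\End(V)^{0,0}-1=d$ independent integral classes for the adjoint motive. For a mirror quintic over $\Q$ the corresponding number is $2-1=1$, by the proof of Theorem \ref{dwork-thm} (3).

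\begin{thm}\label{int-thm}
{\rm(1)} There is a residue class in $O_F$ such that, for all $t$ in this class with $|t|$ large, the following holds. The representations $\ad V_\ell$ have no Galois invariants, the classes $\Xi_1-\Xi_0,\ldots,\Xi_d-\Xi_0$ are unramified at every finite place, and their real regulators form a basis of $\End(V)^{0,0}$ modulo scalars.

{\rm(2)} There is an arithmetic progression of integers $k>1$ such that, for the mirror quintic with $t=1-1/k$, the representations $\ad M_\ell$ have no Galois invariants and the class $\theta$ of \eqref{theta} is unramified at every prime. Its real regulator is not a scalar.

In case {\rm(1)} with $N\in\{3,4,6\}$, and in case {\rm(2)}, these classes attain the rank predicted by the Beilinson conjecture.
\end{thm}
\begin{proof}
(1) By the Chinese remainder theorem there is a residue class in $O_F$ contained in $\Omega_v$ for all $v\mid N$. Propositions \ref{tame} and \ref{wild} give the first two assertions. By Theorem \ref{basis}, the matrix $(r_{jk})/\log|t|$ tends to a permutation matrix as $|t|\to\infty$. The differences of its columns are then independent modulo $(1,\ldots,1)$, which is the third assertion.

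(2) Let $v$ be the place of $\Q(\mu_5)$ above $5$. The condition $1-1/k\in\Omega_v$ defines a non-empty open subset of $1+5\Z_5$, so it holds on an arithmetic progression. We have $v'(1-t)\leq0$ at every finite place $v'$. By Propositions \ref{tame} and \ref{wild}, each $\Xi(\chi)$ with $\chi\in\Pi$ is unramified everywhere over $\Q(\mu_5)$. Over this field $\theta$ is a sum of images of the $\Xi(\chi)$, and the isomorphisms $V_\ell\cong M_\ell$ of Lemma \ref{transport} respect the trace-free parts. Restriction to a subgroup of finite index is injective on $H^1$ with $\ol\Q_\ell$-coefficients. So $\theta$ is unramified at every prime of $\Q$. The assertion on its real regulator was shown in the proof of Theorem \ref{dwork-thm} (3).
\end{proof}

For $N=6$ one may take for $\{a_0,\ldots,a_d\}$ any subset of $\{\frac16,\frac13,\frac12,\frac23,\frac56\}$ with at least two elements. By Lemma \ref{transport}, the full set gives the motive $M$ of the mirror sextic fourfold. Its adjoint motive thus has four independent everywhere unramified classes, as predicted, for infinitely many $t\in\Z[\mu_6]$.

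\begin{thebibliography}{KKMS}
\bibitem[ABH]{ABH} L. A'Campo, H. Bekki, A. Horawa, {\it On a rank-two case of Beilinson's conjecture}, arXiv:2612.03407.
\bibitem[As]{As} M. Asakura, {\it A generalization of the Ross symbols in higher $K$-groups and hypergeometric functions I}, arXiv preprint, March 2020.
\bibitem[Ba]{Ba} V. Batyrev, {\it Dual polyhedra and mirror symmetry for Calabi--Yau hypersurfaces in toric varieties}, J. Algebraic Geom. {\bf 3} (1994).
\bibitem[Be]{Be} A. Beilinson, {\it Higher regulators and values of $L$-functions}, J. Soviet Math. {\bf 30} (1985).
\bibitem[BH]{BH} F. Beukers, G. Heckman, {\it Monodromy for the hypergeometric function ${}_nF_{n-1}$}, Invent. Math. {\bf 95} (1989).
\bibitem[Bl]{Bl} S. Bloch, {\it The moving lemma for higher Chow groups}, J. Algebraic Geom. {\bf 3} (1994).
\bibitem[BK]{BK} S. Bloch, K. Kato, {\it $L$-functions and Tamagawa numbers of motives}, The Grothendieck Festschrift I, Birkh\"auser, 1990.
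\bibitem[CV]{CV} S. Cecotti, C. Vafa, {\it Topological--anti-topological fusion}, Nuclear Phys. B {\bf 367} (1991).
\bibitem[CDKL]{CDKL} X. Chen, C. Doran, M. Kerr, J. D. Lewis, {\it Normal functions, Picard--Fuchs equations, and elliptic fibrations on K3 surfaces}, J. Reine Angew. Math. {\bf 721} (2016).
\bibitem[CL1]{CL1} X. Chen, J. D. Lewis, {\it The Hodge-$\mathcal D$-conjecture for K3 and Abelian surfaces}, J. Algebraic Geom. {\bf 14} (2005).
\bibitem[CL2]{CL2} X. Chen, J. D. Lewis, {\it Real regulators on self-products of K3 surfaces}, arXiv:0806.2676.
\bibitem[Co]{Co} A. Collino, {\it Griffiths' infinitesimal invariant and higher $K$-theory on hyperelliptic Jacobians}, J. Algebraic Geom. {\bf 6} (1997).
\bibitem[dJ]{dJ} A. J. de Jong, {\it Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES {\bf 83} (1996).
\bibitem[DF]{DF} Vl. S. Dotsenko, V. A. Fateev, {\it Conformal algebra and multipoint correlation functions in 2D statistical models}, Nuclear Phys. B {\bf 240} (1984).
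\bibitem[GK]{GK} V. Golyshev, M. Kerr, {\it The arithmetic of Calabi--Yau motives and mobile higher regulators}, arXiv:2409.19549.
\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, {\it Toroidal embeddings I}, Lecture Notes in Math. {\bf 339}, Springer, 1973.
\bibitem[KLM]{KLM} M. Kerr, J. D. Lewis, S. M\"uller-Stach, {\it The Abel--Jacobi map for higher Chow groups}, Compositio Math. {\bf 142} (2006).
\bibitem[MS]{MS} S. M\"uller-Stach, {\it Constructing indecomposable motivic cohomology classes on algebraic surfaces}, J. Algebraic Geom. {\bf 6} (1997).
\bibitem[NS]{NS} Y. Nemoto, K. Sato, {\it Construction of higher Chow cycles on cyclic coverings of $\P^1\times\P^1$}, arXiv:2509.05569; Part II, arXiv:2603.04888.
\bibitem[OY]{OY} N. Otsubo, T. Yamazaki, {\it Motivic Gauss and Jacobi sums}, arXiv preprint, 2024.
\bibitem[PV]{PV} K. Prasanna, A. Venkatesh, {\it Automorphic cohomology, motivic cohomology, and the adjoint $L$-function}, Ast\'erisque {\bf 428} (2021).
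\bibitem[RZ]{RZ} M. Rapoport, Th. Zink, {\it \"Uber die lokale Zetafunktion von Shimuravariet\"aten}, Invent. Math. {\bf 68} (1982).
\bibitem[Sa]{Sa} T. Saito, {\it Weight spectral sequences and independence of $\ell$}, J. Inst. Math. Jussieu {\bf 2} (2003).
\bibitem[Sar]{Sar} S. Sarkar, {\it Higher Chow cycles on Jacobian of Fermat curves and hypergeometric functions}, arXiv:1703.10370.
\bibitem[Sch]{Sch} A. J. Scholl, {\it Integral elements in $K$-theory and products of modular curves}, The Arithmetic and Geometry of Algebraic Cycles, Kluwer, 2000.
\bibitem[Te]{Te} T. Terasoma, {\it Multiplication formula for hypergeometric functions}, Algebraic Cycles and Related Topics, World Scientific, 1995.
\end{thebibliography}
\end{document}
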